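# Compound Poisson approximation without the exponential factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Barbour–Chen–Loh bound for compound Poisson approximation of locally dependent sums carries the factor $(1\wedge\lambda_1^{-1})e^{\Lambda}$. Here $\Lambda$ is the expected number of clumps and $\lambda_1$ the expected number of clumps of size one. The exponential reflects real growth of the solutions of their Stein equation. We prove that, in the approximation theorem, it can nevertheless be replaced by an absolute constant, with no condition on the clump sizes. More generally, every aperiodic clump size distribution admits factors of order $\Lambda^{-1}$ in total variation and $\Lambda^{-1/2}$ in Wasserstein distance. These orders are optimal, and the bounds contain no logarithms or remainder terms.

## 1. Introduction

### 1.1 The problem

Let $\Gamma$ be finite, and let $X_\alpha$, $\alpha\in\Gamma$, be $\mathbb Z_+$-valued with finite means $p_\alpha$. Write $X(A)=\sum_{\alpha\in A}X_\alpha$, $p(A)=\mathbb EX(A)$ and $W=X(\Gamma)$. Choose sets $\alpha\in S_\alpha\subset B_\alpha\subset\Gamma$, and put

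$$Y_\alpha=X(S_\alpha),\qquad \lambda_k=\frac1k\sum_\alpha\mathbb E[X_\alpha1\{Y_\alpha=k\}],\qquad\Lambda=\sum_{k\ge1}\lambda_k .$$

Let $Z\sim \mathrm{CP}(\lambda)$, that is, $Z=\sum_kkP_k$ with independent $P_k\sim\mathrm{Po}(\lambda_k)$. Define $b=b_1+b_2$, where

$$b_1=\sum_\alpha p_\alpha\,p(B_\alpha),\qquad b_2=\sum_\alpha\mathbb E[X_\alpha X(B_\alpha\setminus S_\alpha)].$$

The standard local dependence assumption is:

**(LD)** For every $\alpha$, the family $(X_\beta)_{\beta\in S_\alpha}$ is independent of $(X_\beta)_{\beta\notin B_\alpha}$.

The distances $d_{TV}(W,Z)$ and $d_W(W,Z)$ are the suprema of $|\mathbb Ef(W)-\mathbb Ef(Z)|$ over $[0,1]$-valued and 1-Lipschitz $f$, respectively. We write $\Delta_kf(x)=f(x+k)-f(x)$ and $\Delta=\Delta_1$, and $\|\cdot\|$ is the supremum norm.

For indicators with $S_\alpha=\{\alpha\}$, the variable $Z$ is Poisson, and the Chen–Stein theorem [17, 3] gives $d_{TV}\le b/(1\vee\lambda_1)$. The "magic factor" $1/(1\vee\lambda_1)$ keeps this useful when the mean is large. Finding its compound Poisson counterpart has been a main obstacle in the subject; see [7, 18, 20].

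### 1.2 Previous results

The method of Barbour, Chen and Loh [6], in the form developed by M. Roos [23], gives $d_{TV}(W,Z)\le Hb$ under (LD). Here $H$ is the supremum of $\|\Delta g\|$ over the bounded solutions of

$$\sum_kk\lambda_kg(x+k)-xg(x)=f(x)-\mathbb Ef(Z),\qquad 0\le f\le1.\tag{1}$$

The general bound is $H\le e^\Lambda/(1\vee\lambda_1)$, and the solutions really can grow exponentially [6, 10]. Better results are known under additional hypotheses.

* If $k\lambda_k$ is nonincreasing and $\delta=\lambda_1-2\lambda_2>0$, then $H=O((1+\log^+\delta)/\delta)$ [6]. For nonincreasing $k\lambda_k$, Barbour and Xia [13] obtain the factor $1/(1+\lambda_1)$ in Kolmogorov distance. Daly [20] gives Kolmogorov factors, with a logarithm, under other conditions.
* If $\delta'=\sum_kk(3-2k)\lambda_k>0$, then $H\le1/\delta'$ [12]. Both $\delta$ and $\delta'$ are at most $\lambda_1$.
* For an aperiodic clump size law $(\lambda_k/\Lambda)$ with an exponential moment, Barbour and Utev [11] obtain the order $b/\Lambda$ plus a term involving the lower tail of $W$. Their constants depend on the whole clump size law.
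* Declumping followed by Poisson process approximation [3] avoids $e^\Lambda$ but loses the magic factor. Other methods treat independent summands [22] and $m$-dependent sequences [15].
* Wasserstein factors are known for Poisson laws [14] and their perturbations [5], for negative binomial laws (Barbour, Gan and Xia [9]), and for other birth–death equilibria [19].

### 1.3 New results

Throughout, $J$ is a finite set of positive integers with greatest common divisor 1, and $\lambda_J=\min_{j\in J}\lambda_j$. Constants $C$ are absolute, and constants $C_J$ depend only on the set $J$.

**Theorem 1.** *Assume (LD). Then*

$$d_{TV}(W,Z)\le\frac{C\,b}{1\vee\lambda_1}.$$

*More generally, for every $J$,*

$$d_{TV}(W,Z)\le\frac{C_J\,b}{1\vee\lambda_J},\qquad d_W(W,Z)\le\frac{C_J\,b}{\sqrt{1\vee\lambda_J}}.\tag{2}$$

*Moreover, if $f:\mathbb Z\to\mathbb R$ is Lipschitz and $f_t(x)=\mathbb Ef(x+Z_t)$ with $Z_t\sim\mathrm{CP}(t\lambda)$, then*

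$$|\mathbb Ef(W)-\mathbb Ef(Z)|\le Cb\int_0^1\|\Delta^2f_t\|\,dt.\tag{3}$$

Thus $e^\Lambda$ is removed from the classical theorem without changing its hypothesis, its approximating law or its error term. Every aperiodic clump size law has some $J$ in its support, so (2) gives it factors of order $\Lambda^{-1}$ and $\Lambda^{-1/2}$. This includes laws with $\lambda_1=0$ and laws with infinite variance.

There is also a version without any independence assumption. Put $B^+_\alpha=\bigcup_{\beta\in B_\alpha}S_\beta$, and define $b^+$ as $b$ with $B_\alpha^+$ in place of $B_\alpha$. Let

$$b_3=\sum_{\alpha,k}\mathbb E\Big|\mathbb E[X_\alpha1\{Y_\alpha=k\}\mid X_\beta,\ \beta\notin B_\alpha]-\mathbb E[X_\alpha1\{Y_\alpha=k\}]\Big|.$$

**Theorem 2.** *Assume only that $\beta\in S_\alpha$ if and only if $\alpha\in S_\beta$. Then*

$$d_{TV}(W,Z)\le C_J\Big(\frac{b^+}{1\vee\lambda_J}+\frac{b_3}{\sqrt{1\vee\lambda_J}}\Big),\qquad d_W(W,Z)\le\frac{C_J\,b^+}{\sqrt{1\vee\lambda_J}}+b_3 .$$

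We do not optimize these constants. When the clumps are given in advance, the constants are small and explicit. The reason is that a Stein equation on the clump counts, unlike (1), has well-behaved solutions. Below, $n=(n_k)_{k\ge1}$ ranges over finitely supported sequences in $\mathbb Z_+$, and $e_k$ is the $k$th unit vector.

**Theorem 3.** *Let $Z\sim\mathrm{CP}(\lambda)$ have finite mean, with $\lambda_1>0$, and let $0\le f\le1$. There are functions $g_k$ such that*

$$f\Big(\sum_kkn_k\Big)-\mathbb Ef(Z)=\sum_k\big[n_kg_k(n-e_k)-\lambda_kg_k(n)\big],\tag{4}$$

$$|g_k(n)|\le\frac k{\sqrt{\lambda_1}},\qquad|g_k(n+e_i)-g_k(n)|\le\frac{2ik}{\lambda_1}.$$

*This has the following consequences.*

*(a) If $S_\alpha=\{\alpha\}$ for all $\alpha$, then $d_{TV}(W,Z)\le2(b_1+b_2)/\lambda_1+b_3/\sqrt{\lambda_1}$.*

*(b) Let $\eta$ be a random count sequence with $\mathbb E\eta_k=\lambda_k$. Suppose that $\eta^{(k)}$, defined on the same space, satisfies $\mathbb E[\eta_kh(\eta-e_k)]=\lambda_k\mathbb Eh(\eta^{(k)})$ for all bounded $h$. Then*

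$$d_{TV}\Big(\sum_kk\eta_k,Z\Big)\le\frac2{\lambda_1}\sum_{i,k}ik\lambda_k\,\mathbb E|\eta_i-\eta_i^{(k)}|.$$

Section 5 shows that the orders in (2) are optimal. It also gives consequences for random fields and for infinitely divisible laws on $\mathbb R_+$.

**Method.** We first replace the clumps of a single size by a Poisson number of them. This supplies the smoothing needed to replace all the others. The estimate (9) shows that the first step costs no logarithm, and a polynomial Bézout identity reduces a general $J$ to single sizes. Since (LD) does not provide clumps, we construct them by a random local rule.

Lemma 4 is Barbour's generator solution [4]. Replacing one coordinate at a time is an idea found in [3, 21]. The random labels in Section 3 are inspired by min-wise hashing [16] and randomized correlation clustering [1].

## 2. Two Stein equations

For $P\sim\mathrm{Po}(t)$ and bounded $h$, we have

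$$\mathbb E\Delta h(P)=t^{-1}\mathbb E[h(P)(P-t)],\qquad \mathbb E\Delta^2h(P)=t^{-2}\mathbb E[h(P)\{(P-t)^2-P\}].$$

The two polynomials in $P$ have second moments $t$ and $2t^2$. Hence

$$|\mathbb E\Delta h(P)|\le\|h\|/\sqrt t,\qquad|\mathbb E\Delta^2h(P)|\le\sqrt2\,\|h\|/t.\tag{5}$$

For a partition $\pi$ of a finite set, $|\pi|$ denotes the size of that set, and $\pi\setminus A$ denotes $\pi$ with the block $A$ removed. Call a family $\varphi_k(\pi)$, $k\ge1$, **$(H_0,H_1)$-regular** if

* $|\varphi_k(\pi)|\le H_0$, and
* $\varphi_k(\pi)$ changes by at most $H_1$ when $k$ changes by one, or when one element is deleted from the underlying set.

**Lemma 4.** *Let $\nu_k\ge0$ with $\sum k\nu_k<\infty$, and let $Z^\nu_t\sim\mathrm{CP}(t\nu)$. For Lipschitz $f$, put $f_t(x)=\mathbb Ef(x+Z^\nu_t)$ and*

$$H_0=\int_0^1\|\Delta f_t\|\,dt,\qquad H_1=\int_0^1\|\Delta^2f_t\|\,dt.$$

*There is an $(H_0,H_1)$-regular family, depending on $\pi$ only through its block sizes, such that*

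$$f(|\pi|)-\mathbb Ef(Z_1^\nu)=\sum_{A\in\pi}|A|\,\varphi_{|A|}(\pi\setminus A)-\sum_kk\nu_k\varphi_k(\pi).\tag{6}$$

*Proof.* Retain each block independently with probability $s$, and let $T_s(\pi)$ be the total size retained. Then

$$\frac d{ds}\mathbb Ef_{1-s}(T_s(\pi))=\sum_{A\in\pi}\mathbb E\Delta_{|A|}f_{1-s}(T_s(\pi\setminus A))-\sum_k\nu_k\mathbb E\Delta_kf_{1-s}(T_s(\pi)).$$

Integration gives (6) with

$$\varphi_k(\pi)=\int_0^1\mathbb E\,\Delta f_{1-s}(T_s(\pi)+\lfloor k\omega\rfloor)\,ds,$$

where $\omega$ is independent and uniform on $(0,1)$. Under the natural coupling, changing $k$ by one or deleting one element changes the argument by at most one. ∎

Let $\tau f(x)=f(x+1)$ and $\sigma_j=1+\tau+\dots+\tau^{j-1}$, so that $\Delta\sigma_j=\Delta_j$. From now on, $\lesssim$ and $O(\cdot)$ hide constants depending only on $j$.

**Lemma 5.** *Let $j\ge1$, $\rho>0$ and $f=\sigma_j^2F$, where $F:\mathbb Z\to[-1,1]$. Put $\bar f(y)=\mathbb Ef(y+jP)$ with $P\sim\mathrm{Po}(\rho)$.*

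*(a) We have $\|\Delta\bar f\|\le j/\sqrt\rho$ and $\|\Delta^2\bar f\|\le\sqrt2/\rho$.*

*(b) There is $G:\mathbb Z_+\times\mathbb Z\to\mathbb R$ with*

$$f(y+jn)-\bar f(y)=nG(n-1,y)-\rho G(n,y)\tag{7}$$

*and $\|G\|\le2j^2/\sqrt\rho$. Its unit increments are at most $2j^2/\rho$ in $n$ and $(2+\sqrt2)j/\rho$ in $y$, in absolute value.*

*(c) There is $\psi(m,w)$, defined for integers $m\ge-j$ and $w$, with $\|\psi\|\lesssim\rho^{-1/2}$ and with unit increments $O(\rho^{-1})$ in both variables, such that for $m\ge0$,*

$$f(w)-\bar f(w-m)=m\psi(m-j,w-j)-j\rho\,\psi(m,w)+O(\rho^{-1})1\{j\nmid m\}.\tag{8}$$

*Proof.* (a) Apply (5), using $\Delta f=\Delta_j\sigma_jF$ and $\Delta^2f=\Delta_j^2F$.

(b) Let $\xi_{n,s}$ be the sum of independent $\mathrm{Bin}(n,s)$ and $\mathrm{Po}((1-s)\rho)$ variables. For bounded $h$, put $\gamma(n)=\int_0^1\mathbb E\Delta h(\xi_{n,s})\,ds$. The identity (6), with blocks of size one, reads

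$$h(n)-\mathbb Eh(P)=n\gamma(n-1)-\rho\gamma(n).$$

So $-\gamma(n-1)$, $n\ge1$, is the solution of the Poisson Stein equation. For indicator test functions, the increments of that solution are at most $1/\rho$ in absolute value [8]. Integrating over the level sets of $h$ gives

$$\Big|\int_0^1s\,\mathbb E\Delta^2h(\xi_{n,s})\,ds\Big|=|\gamma(n+1)-\gamma(n)|\le2\|h\|/\rho .$$

By (5), we also have $(1-s)|\mathbb E\Delta^2h(\xi_{n,s})|\le\sqrt2\|h\|/\rho$. Adding the two bounds yields

$$\Big|\int_0^1\mathbb E\Delta^2h(\xi_{n,s})\,ds\Big|\le(2+\sqrt2)\|h\|/\rho.\tag{9}$$

Let $G(\cdot,y)$ be the function $\gamma$ belonging to $h(n)=f(y+jn)$, for which $\|h\|\le j^2$. This gives (7) and the increment bound in $n$. The bound on $\|G\|$ follows from (5). Finally,

$$G(n,y+1)-G(n,y)=\int_0^1\mathbb E(\Delta_j^2\sigma_jF)(y+j\xi_{n,s})\,ds,$$

and (9) applies with $h(n)=(\sigma_jF)(y+jn)$.

(c) Set $G(-1,\cdot)=G(0,\cdot)$ and $\psi(jn,w)=G(n,w-jn)/j$, and interpolate linearly in the first variable. The bounds on $\psi$ follow from (b). For $m=jn$, (8) is (7).

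For $m=j(n+\theta)$ with $0<\theta<1$, average the identities at $jn$ and $j(n+1)$ with weights $1-\theta$ and $\theta$. The left side of the average differs from $f(w)-\bar f(w-m)$ by at most $j^2\|\Delta^2\bar f\|$. The right side differs from $m\psi(m-j,w-j)-j\rho\psi(m,w)$ by

$$j\theta(1-\theta)\,[\psi(jn,w-j)-\psi(jn-j,w-j)].$$

Both differences are $O(\rho^{-1})$. ∎

**Proof of Theorem 3.** Extend $f$ to $\mathbb Z$ and subtract $1/2$, so that $\|f\|\le1/2$. Use Lemma 5 with $j=1$ and $\rho=\lambda_1$; its bounds are then halved. Put $g_1(n)=G(n_1,\sum_{k\ge2}kn_k)$.

Apply Lemma 4 to $\bar f$ with $\nu=(0,\lambda_2,\lambda_3,\dots)$. For $k\ge2$, put $g_k(n)=k\varphi_k(\pi)$, where $\pi$ has $n_i$ blocks of size $i$ for each $i\ge2$. Adding (6) and (7) gives (4). The bounds on $g_k$ follow from Lemma 5(a) and (b).

Part (b) follows by taking expectations in (4). For part (a), let $\eta_k=\#\{\beta:X_\beta=k\}$, and let $\eta^\alpha$ be the same count restricted to $\beta\notin B_\alpha$. By (4),

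$$\mathbb Ef(W)-\mathbb Ef(Z)=\sum_{\alpha,k}\mathbb E\big[1\{X_\alpha=k\}g_k(\eta-e_k)-\mathbb P(X_\alpha=k)g_k(\eta)\big].$$

Replacing the two arguments of $g_k$ by $\eta^\alpha$ costs at most $2b_2/\lambda_1$ and $2b_1/\lambda_1$, respectively. What remains is at most $b_3/\sqrt{\lambda_1}$ in absolute value. ∎

## 3. Constructing the clumps

### 3.1 A common framework

We treat Theorem 1 (Case I) and Theorem 2 (Case II) together. In each case we define a symmetric reflexive relation $\sim$ on $\Gamma$, sets $K_\alpha\supset B_\alpha$, numbers $\ell_\alpha\ge0$ and an error size $\varepsilon$. With $R_\alpha=\{\beta:\beta\sim\alpha\}$ and $D_\alpha=X(K_\alpha\setminus R_\alpha)$, they will satisfy

$$R_\alpha\subset S_\alpha,\qquad R_\beta\subset K_\alpha\ \text{ for all }\beta\in R_\alpha,\tag{10}$$

$$\sum_\alpha\mathbb E[X_\alpha D_\alpha]\le2\varepsilon,\qquad\sum_\alpha p_\alpha\ell_\alpha\le\sum_\alpha p_\alpha\, p(K_\alpha)\le\varepsilon.\tag{11}$$

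We may assume that $\varepsilon<\infty$.

**Case I.** Here $b_3=0$. First enlarge $B_\alpha$ to $B_\alpha\cup\{\beta:\alpha\in B_\beta\}$. This preserves (LD) and $\lambda$, and at most doubles $b_1$. The added pairs are independent, so $b_2$ increases by at most the old $b_1$. We may therefore assume that $\beta\in B_\alpha$ if and only if $\alpha\in B_\beta$.

Put $K_\alpha=B_\alpha$, $\ell_\alpha=p(B_\alpha)$ and $\varepsilon=b$. For $\alpha\ne\beta$, let $\alpha\sim\beta$ mean that $\alpha\in S_\beta$, $\beta\in S_\alpha$, and $X_\alpha,X_\beta$ are not independent. Then (10) follows from (LD).

To check (11), consider $\beta\in S_\alpha\setminus R_\alpha$. If $X_\alpha$ and $X_\beta$ are independent, then $\mathbb EX_\alpha X_\beta$ is a term of $b_1$. Otherwise $\alpha\in B_\beta\setminus S_\beta$, and it is a term of $b_2$. Hence $\sum\mathbb E[X_\alpha D_\alpha]\le b_1+2b_2$.

**Case II.** Take $R_\alpha=S_\alpha$, $K_\alpha=B_\alpha^+$, $\ell_\alpha=0$ and $\varepsilon=b^+$. Then (10) and (11) are immediate.

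### 3.2 Random lists

Place $X_\alpha$ particles at site $\alpha$, and let $V=\{(\alpha,i):1\le i\le X_\alpha\}$ be the set of particles, so that $|V|=W$. Let $V_\alpha$ consist of the particles at sites outside $B_\alpha$. Particles inherit $\sim$ and all site-indexed quantities from their sites.

Put $N(v)=\{u\in V:u\sim v\}$ and $y_v=|N(v)|$. By (10), a particle $v$ at site $\alpha$ satisfies

$$y_v\le Y_v\le X(B_\alpha)\le y_v+D_v,\qquad\Big|\bigcup_{u\in N(v)}N(u)\setminus N(v)\Big|\le D_v.\tag{12}$$

Give every $u\in\Gamma\times\mathbb N$ an independent uniform label $U_u\in(0,1)$, independent of $X$. Call $u$ **eligible** if $\ell_uU_u\le1$. This restriction limits the influence of sites with large neighbourhoods.

Fix $j\ge1$. For $v\in V$ we define three sets.

* The **list** $L(v)$ consists of the $j+1$ eligible particles of $N(v)$ with the smallest labels, or of all the eligible ones if there are fewer.
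* The set $L^\circ(v)$ is defined in the same way, ignoring eligibility. It is never empty.
* The **class** $[v]$ is $\{u\in V:L(u)=L(v)\}$ if $L(v)\ne\emptyset$, and $\{v\}$ otherwise.

The classes partition $V$. Distinct particles in one class have a common neighbour, so (12) gives

$$|[v]\setminus N(v)|\le D_v.\tag{13}$$

For $u\in V_\alpha$, let $L_\alpha(u)$ be its list computed within $V_\alpha$. If $L(u)\subset V_\alpha$, then $L_\alpha(u)=L(u)$. Define

$$I_v=1\{L(v)\ne L^\circ(v)\},\qquad\kappa_\alpha=\#\{u\in V_\alpha:L_\alpha(u)\ne L(u)\},$$

$$r_v=D_v+y_vI_v+|N(v)\setminus[v]|+\kappa_v,\qquad r'_\alpha=X(B_\alpha)+\kappa_\alpha .$$

**Lemma 6.** $\displaystyle\ \mathbb E\sum_{v\in V}r_v+\sum_\alpha p_\alpha\mathbb Er'_\alpha\lesssim\varepsilon.$

*Proof.* Write $\mathbb E_X$ for expectation given $X$, and set

$$c_v=\sum_{u\in N(v)}\min(1,\ell_u/y_v).$$

*Step 1: $\mathbb E\sum_vc_v\le4\varepsilon$.* If $D_v\ge y_v$, then $c_v\le D_v$. Otherwise (12) gives $y_u\le2y_v$ for all $u\in N(v)$, so $c_v\le2\sum_{u\in N(v)}\ell_u/y_u$. Each $u$ lies in $N(v)$ for exactly $y_u$ particles $v$. Hence

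$$\sum_vc_v\le\sum_vD_v+2\sum_{u\in V}\ell_u,$$

and (11) applies.

*Step 2: $y_v\mathbb E_XI_v\lesssim c_v$.* We have $I_v=1$ exactly when $L^\circ(v)$ contains an ineligible particle. Let $u\in N(v)$. The probability that $u\in L^\circ(v)$ is at most $(j+1)/y_v$. By the formula for the means of uniform order statistics, the probability that $u\in L^\circ(v)$ and $\ell_uU_u>1$ is also at most

$$\ell_u\,\mathbb E_X[U_u1\{u\in L^\circ(v)\}]\le\ell_u\sum_{i=1}^{j+1}\frac{i}{y_v(y_v+1)}\le\frac{(j+1)^2\ell_u}{y_v^2}.$$

Sum the smaller of the two bounds over $u$.

*Step 3: $\mathbb E_X\sum_{u\in L(v)}\ell_u\lesssim c_v$.* A particle $u\in N(v)$ is eligible and belongs to $L^\circ(v)$ with probability at most $\min(1/\ell_u,(j+1)/y_v)$. So $L(v)\cap L^\circ(v)$ contributes at most $(j+1)c_v$.

The set $L(v)\setminus L^\circ(v)$ is empty unless $I_v=1$. Condition on $L^\circ(v)$ and the labels of its members, which determine $I_v$. The label of any other $u\in N(v)$ is then uniform on an interval $(t,1)$, so $u$ is eligible with probability at most $1/\ell_u$. These particles therefore contribute at most $y_v\mathbb E_XI_v$, and Step 2 applies.

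*Step 4: $\mathbb E\sum_v|N(v)\setminus[v]|\lesssim\varepsilon$.* Let $u\in N(v)$. If $I_u=I_v=0$ and $L^\circ(u)=L^\circ(v)$, then $u\in[v]$. If $L^\circ(u)\neq L^\circ(v)$, then one of the $j+1$ smallest labels in $N(u)\cup N(v)$ belongs to the symmetric difference of these sets. By (12), this has probability at most

$$(j+1)\frac{D_u+D_v}{|N(u)\cup N(v)|}\le(j+1)\Big(\frac{D_u}{y_u}+\frac{D_v}{y_v}\Big).$$

Summing over ordered pairs $u\sim v$ gives

$$\mathbb E_X\sum_v|N(v)\setminus[v]|\le2\sum_vy_v\mathbb E_XI_v+2(j+1)\sum_vD_v.$$

Now use Steps 1 and 2 and (11).

*Step 5: $\sum_\alpha\mathbb E[(X_\alpha+p_\alpha)\kappa_\alpha]\lesssim\varepsilon$.* In Case II, $\kappa_\alpha\le X(B^+_\alpha\setminus B_\alpha)\le D_\alpha$, so (11) suffices.

In Case I, we have $\kappa_\alpha\le\kappa'_\alpha:=\#\{v\in V_\alpha:L(v)\not\subset V_\alpha\}$. The contribution to $\kappa_\alpha'$ from a site $\beta\notin B_\alpha$ is a function of $(X_\gamma)_{\gamma\in S_\beta}$ and the labels. Since $\alpha\notin B_\beta$, that contribution is independent of $X_\alpha$. Hence $\mathbb E[X_\alpha\kappa'_\alpha]=p_\alpha\mathbb E\kappa'_\alpha$. By the symmetry of the sets $B_\alpha$,

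$$\sum_\alpha p_\alpha\kappa_\alpha'\le\sum_{v\in V}\sum_{u\in L(v)}\ \sum_{\alpha:\,u\notin V_\alpha}p_\alpha=\sum_{v\in V}\sum_{u\in L(v)}\ell_u .$$

Steps 1 and 3 bound the expectation of the right side.

The five steps and (11) prove the lemma. ∎

### 3.3 Approximate Stein identities

Call $v$ **marked** if $|L(v)|=j$. Each class is either wholly marked or wholly unmarked. Let $M$ be the number of marked particles, and let $\Pi$ be the partition of the unmarked particles into classes. Thus $|\Pi|=W-M$. Define $M_\alpha$ and $\Pi_\alpha$ in the same way from $V_\alpha$ and $L_\alpha$, and put $W_\alpha=|V_\alpha|$.

All particles at one site have the same list. Let $\chi_\alpha$ be the indicator that site $\alpha$ carries marked particles, and set

$$\rho=\frac{\mathbb EM}j,\qquad\nu_k=\frac1k\sum_\alpha\mathbb E[X_\alpha(1-\chi_\alpha)1\{Y_\alpha=k\}].$$

A marked particle $v$ has $y_v\ge j$, with equality if $I_v=0$. Therefore

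$$0\le y_v-j\le y_vI_v\qquad\text{for marked }v.\tag{14}$$

**Lemma 7.** *(a) If $\|\psi\|\le H_0$ and $\psi$ is $H_1$-Lipschitz in each variable, then*

$$\big|\mathbb E[M\psi(M-j,W-j)-j\rho\,\psi(M,W)]\big|\le O(\varepsilon)H_1+b_3H_0.$$

*(b) If $\varphi$ is $(H_0,H_1)$-regular, then*

$$\Big|\mathbb E\Big[\sum_{A\in\Pi}|A|\,\varphi_{|A|}(\Pi\setminus A)-\sum_kk\nu_k\varphi_k(\Pi)\Big]\Big|\le O(\varepsilon)H_1+b_3H_0 .$$

*Part (b) also holds if no particle is declared marked. In that case $|\Pi|=W$ and $\nu=\lambda$.*

*Proof.* (a) Let $v$ be a marked particle at site $\alpha$. By (12) and (14), $|W-j-W_\alpha|\le r_v$.

The number of marked particles at sites in $B_\alpha$ lies between $y_v-|N(v)\setminus[v]|$ and $y_v+D_v$. The number at the other sites differs from $M_\alpha$ by at most $\kappa_\alpha$. Hence also $|M-j-M_\alpha|\le r_v$.

For every $\alpha$, both $|W-W_\alpha|$ and $|M-M_\alpha|$ are at most $r'_\alpha$. Since $M=\sum_\alpha X_\alpha\chi_\alpha$, Lemma 6 shows that the expectation in (a) is within $O(\varepsilon)H_1$ of

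$$\sum_\alpha\mathbb E\big[(X_\alpha\chi_\alpha-\mathbb E[X_\alpha\chi_\alpha])\,\psi(M_\alpha,W_\alpha)\big].\tag{15}$$

In Case I, $(X_\alpha,\chi_\alpha,Y_\alpha)$ depends only on variables and labels at sites in $S_\alpha$. The triple $(M_\alpha,W_\alpha,\Pi_\alpha)$ depends only on those outside $B_\alpha$. So (15) vanishes.

In Case II, every particle is eligible, so $X_\alpha\chi_\alpha=X_\alpha1\{Y_\alpha=j\}$. Conditioning on the labels and on $(X_\beta)_{\beta\notin B_\alpha}$ bounds the absolute value of (15) by $b_3H_0$.

(b) The first sum equals $\sum_{v\text{ unmarked}}\varphi_{|[v]|}(\Pi\setminus[v])$. Let $v$ be unmarked, at site $\alpha$. By (12) and (13), $\big||[v]|-Y_v\big|\le2r_v$.

The partitions $\Pi\setminus[v]$ and $\Pi_\alpha$ have the same restriction to

$$\{u\in V_\alpha\setminus[v]:\ u\text{ is unmarked and }L_\alpha(u)=L(u)\}.$$

Passing to this set deletes at most $D_v+|N(v)\setminus[v]|+\kappa_\alpha$ elements from the first partition. By (13), it deletes at most $D_v+\kappa_\alpha$ elements from the second. Thus

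$$|\varphi_{|[v]|}(\Pi\setminus[v])-\varphi_{Y_\alpha}(\Pi_\alpha)|\le4H_1r_v .$$

The same comparison without removing $[v]$ gives $|\varphi_k(\Pi)-\varphi_k(\Pi_\alpha)|\le2H_1r'_\alpha$.

Put $X_{\alpha k}=X_\alpha(1-\chi_\alpha)1\{Y_\alpha=k\}$. By Lemma 6, the expectation in (b) is within $O(\varepsilon)H_1$ of

$$\sum_{\alpha,k}\mathbb E\big[(X_{\alpha k}-\mathbb EX_{\alpha k})\,\varphi_k(\Pi_\alpha)\big].$$

As with (15), this vanishes in Case I and is at most $b_3H_0$ in absolute value in Case II. The argument is unchanged when $\chi\equiv0$. ∎

## 4. Proofs of Theorems 1 and 2

### 4.1 Smooth test functions and Wasserstein distance

Take $j=1$ and declare no particle marked. Lemmas 4 and 7(b) give, for Lipschitz $f$,

$$|\mathbb Ef(W)-\mathbb Ef(Z)|\le C\varepsilon\int_0^1\|\Delta^2f_t\|\,dt+b_3\int_0^1\|\Delta f_t\|\,dt.\tag{16}$$

This proves (3). It also proves $d_{TV}(W,Z)\le C(\varepsilon+b_3)$.

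Since $\gcd J=1$, the polynomials $(1+z+\dots+z^{j-1})^2$, $j\in J$, have no common zero. So there are real polynomials $Q_j$, depending only on $J$, such that

$$\sum_{j\in J}\sigma_j^2\,Q_j(\tau)=1.\tag{17}$$

For $J=\{1\}$ we take $Q_1=1$.

Let $f$ be 1-Lipschitz. Then $\|\Delta f_t\|\le1$ and $\|\Delta^2f_t\|\le2$. By (17),

$$\Delta^2f=\sum_{j\in J}\Delta_j\big[\sigma_jQ_j(\tau)\Delta f\big],$$

and the bracketed functions are bounded by $C_J$. The variable $Z_t$ has an independent summand $j\,\mathrm{Po}(t\lambda_j)$. So, if $\lambda_J>0$, (5) gives $\|\Delta^2f_t\|\le C_J(t\lambda_J)^{-1/2}$. Substitution in (16) proves both Wasserstein bounds.

### 4.2 Total variation

Fix $j\in J$, and use the marking of Section 3.3. Put $Y'_v=j$ for marked $v$, and $Y_v'=Y_v$ otherwise. We claim that

$$\mathbb E\sum_v|Y_v'-Y_v|\lesssim\varepsilon,\qquad\rho\ge\lambda_j-O(\varepsilon),\qquad\mathbb P(j\nmid M)\lesssim\varepsilon.\tag{18}$$

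The $r_v$ are nonnegative integers. The three claims therefore follow from Lemma 6 and the following three observations, respectively.

* By (12) and (14), $|Y'_v-Y_v|\le r_v$.
* If $Y_v=j$ and $r_v=0$, then $v$ is marked. Also, $j\lambda_j=\mathbb E\#\{v:Y_v=j\}$.
* If all $r_v$ vanish, then every marked $v$ has $[v]=N(v)$ and $y_v=j$. So $j$ divides $M$.

If $\lambda_J\le1$, the required bound follows from (16). If $\varepsilon\ge c_J\lambda_J$ for a fixed $c_J>0$, it follows from $d_{TV}\le1$. By (18), we may thus assume that $\lambda_J>1$, and that $\rho\ge\lambda_j/2$ for each $j\in J$.

By (17), every $[0,1]$-valued function is a sum $\sum_{j\in J}\sigma_j^2F_j$ with $\|F_j\|\le C_J$. It therefore suffices to prove, for $f=\sigma_j^2F$ with $\|F\|\le1$, that

$$|\mathbb Ef(W)-\mathbb Ef(Z)|\lesssim\varepsilon/\lambda_j+b_3/\sqrt{\lambda_j}.\tag{19}$$

We do this in three steps.

*Replacing the marked particles.* Evaluate (8) at $(M,W)$. Lemma 7(a) and the last estimate in (18) give

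$$|\mathbb Ef(W)-\mathbb E\bar f(W-M)|\lesssim\varepsilon/\rho+b_3/\sqrt\rho .$$

*Replacing the unmarked particles.* Apply Lemma 4 to $\bar f$, $\nu$ and $\Pi$. By Lemma 5(a), we have $H_0\le j/\sqrt\rho$ and $H_1\le\sqrt2/\rho$. So Lemma 7(b) gives

$$|\mathbb E\bar f(W-M)-\mathbb E\bar f(Z^\nu_1)|\lesssim\varepsilon/\rho+b_3/\sqrt\rho .$$

Here $\mathbb E\bar f(Z_1^\nu)=\mathbb Ef(Z')$, where $Z'\sim\mathrm{CP}(\lambda')$ and $\lambda'=\nu+\rho e_j$.

*Restoring the parameters.* We have $k\lambda'_k=\mathbb E\#\{v:Y'_v=k\}$ and $k\lambda_k=\mathbb E\#\{v:Y_v=k\}$. Let $Z^{(t)}\sim\mathrm{CP}(t\lambda'+(1-t)\lambda)$, and put

$$h_t(k)=k^{-1}\mathbb E\Delta_kf(Z^{(t)})=\mathbb E\Delta f(Z^{(t)}+\lfloor k\omega\rfloor).$$

Then

$$\mathbb Ef(Z')-\mathbb Ef(Z)=\int_0^1\sum_kk(\lambda_k'-\lambda_k)h_t(k)\,dt=\int_0^1\mathbb E\sum_v[h_t(Y_v')-h_t(Y_v)]\,dt.$$

The rate of size $j$ in $Z^{(t)}$ is at least $\lambda_j/2$, and $\Delta^2f=\Delta_j^2F$. By (5), $h_t$ is therefore $(2\sqrt2/\lambda_j)$-Lipschitz. The first estimate in (18) now gives $|\mathbb Ef(Z')-\mathbb Ef(Z)|\lesssim\varepsilon/\lambda_j$.

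Adding the three bounds proves (19), and hence Theorems 1 and 2. ∎

## 5. Sharpness and consequences

**The orders in (2) are optimal.** Let $\mu$ be any aperiodic law on $\mathbb N$ with finite first and second moments $m_1,m_2$. Take $n$ independent variables with $\mathbb P(X_\alpha=k)=q\mu_k$ for $k\ge1$, where $0<q\le1/2$, and let $S_\alpha=B_\alpha=\{\alpha\}$. Then

$$\lambda_k=nq\mu_k,\qquad b=nq^2m_1^2,\qquad \mathbb EW=\mathbb EZ,\qquad\frac{\operatorname{Var}W}{\operatorname{Var}Z}=1-\frac{qm_1^2}{m_2}.$$

Apply the central limit theorem to $W$ and $Z$ as $n\to\infty$. Since the limiting variances differ, there is $c_\mu>0$ with

$$\liminf d_{TV}(W,Z)\ge c_\mu q,\qquad\liminf\frac{d_W(W,Z)}{\sqrt{nq}}\ge c_\mu q .$$

These match both bounds in (2).

**The rate $\lambda_1$ cannot be replaced by $\Lambda$ with an absolute constant.** Take one $\mathrm{Bernoulli}(1/2)$ variable and many independent $\{0,2\}$-valued variables. We can make $\lambda_2$ arbitrarily large while keeping $b\le1$. Yet $\mathbb P(W\text{ odd})=1/2$, whereas $\mathbb P(Z\text{ odd})=(1-e^{-1})/2$.

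**Corollary 8 (random fields).** *Let $(X_\alpha)_{\alpha\in\mathbb Z^d}$ be a stationary field of indicators, $m$-dependent in the supremum norm. Put*

$$p=\mathbb EX_0>0,\qquad q=\mathbb P(X_\beta=0\text{ for }0<|\beta|\le m\mid X_0=1),$$

*and suppose that $q>0$. For finite $\Gamma\subset\mathbb Z^d$, let $S_\alpha$ be the ball of radius $m$ in $\Gamma$ about $\alpha$. Then, uniformly in $\Gamma$,*

$$d_{TV}(W,Z)\le C(4m+1)^d\,p/q .$$

*Proof.* Let $B_\alpha$ be the ball of radius $2m$. Then (LD) holds, $b_2\le b_1\le|\Gamma|(4m+1)^dp^2$, and $\lambda_1\ge|\Gamma|pq$. ∎

Finally, (3) passes to a continuous limit. For comparison, the solution of the infinitely divisible Stein equation in [2] assumes that the target is self-decomposable. No such assumption is needed here.

**Corollary 9 (infinitely divisible laws).** *Let the $X_\alpha$ be nonnegative, real-valued and integrable, and assume (LD). Let $Z$ be the infinitely divisible variable with*

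$$\mathbb Ee^{-sZ}=\exp\Big(-\sum_\alpha\mathbb E\Big[X_\alpha\frac{1-e^{-sY_\alpha}}{Y_\alpha}\Big]\Big),$$

*where $0/0=0$. Then $|\mathbb Ef(W)-\mathbb Ef(Z)|\le Cb\|f''\|$ for every $f\in C^2(\mathbb R)$ with $f'$ and $f''$ bounded.*

*Proof.* Apply (3) to the variables $\lfloor nX_\alpha\rfloor$ and the function $f(\cdot/n)$. Their error term is at most $n^2b$, and the second differences are at most $\|f''\|/n^2$.

Let $Z_n$ be the corresponding compound Poisson variable. By dominated convergence, the Laplace transform and the mean of $Z_n/n$ converge to those of $Z$. Hence $\mathbb Ef(Z_n/n)\to\mathbb Ef(Z)$. Also $n^{-1}\sum_\alpha\lfloor nX_\alpha\rfloor\to W$ uniformly, and the claim follows. ∎

## References

1. N. Ailon, M. Charikar, A. Newman. Aggregating inconsistent information: ranking and clustering. *J. ACM* 55 (2008).
2. B. Arras, C. Houdré. On Stein's method for infinitely divisible laws with finite first moment. arXiv:1712.10051.
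3. R. Arratia, L. Goldstein, L. Gordon. Two moments suffice for Poisson approximations. *Ann. Probab.* 17 (1989); Poisson approximation and the Chen–Stein method. *Statist. Sci.* 5 (1990).
4. A. D. Barbour. Stein's method and Poisson process convergence. *J. Appl. Probab.* 25A (1988).
5. A. D. Barbour, V. Čekanavičius, A. Xia. On Stein's method and perturbations. *ALEA* 3 (2007).
6. A. D. Barbour, L. H. Y. Chen, W.-L. Loh. Compound Poisson approximation for nonnegative random variables via Stein's method. *Ann. Probab.* 20 (1992).
7. A. D. Barbour, O. Chryssaphinou. Compound Poisson approximation: a user's guide. *Ann. Appl. Probab.* 11 (2001).
8. A. D. Barbour, G. K. Eagleson. Poisson approximation for some statistics based on exchangeable trials. *Adv. Appl. Probab.* 15 (1983).
9. A. D. Barbour, H. L. Gan, A. Xia. Stein factors for negative binomial approximation in Wasserstein distance. *Bernoulli* 21 (2015).
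10. A. D. Barbour, S. Utev. Solving the Stein equation in compound Poisson approximation. *Adv. Appl. Probab.* 30 (1998).
11. A. D. Barbour, S. Utev. Compound Poisson approximation in total variation. *Stochastic Process. Appl.* 82 (1999).
12. A. D. Barbour, A. Xia. Poisson perturbations. *ESAIM Probab. Stat.* 3 (1999).
13. A. D. Barbour, A. Xia. Estimating Stein's constants for compound Poisson approximation. *Bernoulli* 6 (2000).
14. A. D. Barbour, A. Xia. On Stein's factors for Poisson approximation in Wasserstein distance. *Bernoulli* 12 (2006).
15. M. V. Boutsikas, E. Vaggelatou. A new method for obtaining sharp compound Poisson approximation error estimates for sums of locally dependent random variables. *Bernoulli* 16 (2010).
16. A. Z. Broder. On the resemblance and containment of documents. *Compression and Complexity of Sequences* (1997).
17. L. H. Y. Chen. Poisson approximation for dependent trials. *Ann. Probab.* 3 (1975).
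18. L. H. Y. Chen, A. Röllin. Approximating dependent rare events. *Bernoulli* 19 (2013).
19. B. Cloez, C. Delplancke. Intertwinings and Stein's magic factors for birth-death processes. arXiv:1609.08390.
20. F. Daly. On magic factors in Stein's method for compound Poisson approximation. *Electron. Commun. Probab.* 22 (2017).
21. F. Pianoforte, R. Turin. Multivariate Poisson and Poisson process approximations with applications to Bernoulli sums and U-statistics. arXiv:2105.01599.
22. B. Roos. Kerstan's method for compound Poisson approximation. *Ann. Probab.* 31 (2003).
23. M. Roos. Stein's method for compound Poisson approximation: the local approach. *Ann. Appl. Probab.* 4 (1994).
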